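\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\oR}{\overline{\mathcal R}}
\newcommand{\tb}{\mathsf b}
\newcommand{\tc}{\mathsf c}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Integral modular curves and point arrangements]{Modular curves $X_1(n)$ over the integers as compact moduli spaces of point arrangements}
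\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiples of a point of order $n$ on a plane cubic realize a matroid $\cT_n$. By work of Borisov--Roulleau and of Baker, its realization space over $\ZZ[1/n]$ is an affine open subset of $X_1(n)$. We determine Lafforgue's compactification of this space over $\ZZ$ for every $n\ge7$. It is a regular model of $X_1(n)$, obtained from the Katz--Mazur model by contracting the components on which the marked point has order at most $5$. For prime $n\ge11$ it is the minimal regular model. We also show that, for $n\ge7$, the reduced Dressian of $\cT_n$ is one-dimensional exactly when $n$ is prime.
\end{abstract}
\maketitle

\section{Introduction}

The modular curve $X_1(n)$ compactifies the moduli space of elliptic curves $E$ with a point $P$ of order $n$. Its theory over the integers is due to Deligne--Rapoport \cite{DR}, Katz--Mazur \cite{KM} and Conrad \cite{Co}. We write $K$ for its function field over $\QQ$, and $X_1(n)$ for the Katz--Mazur coarse model, which is the normalization in $K$ of the $j$-line $\PP^1_\ZZ$. In characteristics dividing $n$, the point $P$ has order $n$ only in the sense of Drinfeld. By the \emph{order} of an irreducible component of a closed fiber we mean the actual order of $P$ at its generic point.

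Let $\cT_n$ be the rank $3$ matroid on $\ZZ/n\ZZ$ whose non-bases are the triples with sum zero, and let $\cR_n$ be its realization space. The points $kP$ on a Weierstrass model of $E$ realize $\cT_n$. Borisov and Roulleau \cite{BR} proved that, over $\CC$ and for $n\ge10$, this identifies $\cR_n$ with the complement in $X_1(n)$ of the cusps with reducible N\'eron polygon. They recover the complete complex curve as a closure in a projective space, after a choice of frame. Baker \cite{Ba} extended the description of $\cR_n$ to $\ZZ[1/n]$.

The space $\cR_n$ misses the other cusps, and also the components of order less than $n$, along which the points collide. Now Lafforgue \cite{La} attached to every realization space a canonical compactification, whose boundary parametrizes degenerate arrangements indexed by subdivisions of the matroid polytope. It is defined by equations and not as a closure, so a priori it may have nilpotents and extra components. We denote it by $\oR_n$; see Section \ref{laf}. Our main result is the following.

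\begin{thm}\label{main}
Let $n\ge7$. The scheme $\oR_n$ is integral, regular, and proper and flat over $\ZZ$. The map $(E,P)\mapsto(kP)_{k\in\ZZ/n\ZZ}$ extends to a birational morphism over $\ZZ$
\[
\phi:X_1(n)\longrightarrow\oR_n ,
\]
which contracts the components of order at most $5$ and is an open immersion on their complement. It is an isomorphism over $\ZZ_{(p)}$ if and only if the prime-to-$p$ part of $n$ is at least $6$.
\end{thm}

Thus $\oR_n\cong X_1(n)$ over $\ZZ[1/n]$ for all $n\ge7$, and over $\ZZ$ unless $n=mp^a$ with $p$ prime and $m\le5$. The first such level is $n=30$. The bound $n\ge7$ is optimal, as the complex realization space is a point for $n=5,6$ \cite{BR}. The proof also gives:

\begin{thm}\label{second}
Let $n\ge7$.

{\rm(a)} The reduced Dressian of $\cT_n$ is one-dimensional if and only if $n$ is prime, and it then consists of $(n-1)/2$ rays.

{\rm(b)} If $n$ is prime, all fibers of $\oR_n$ are geometrically integral. For prime $n\ge11$ it is the minimal regular model of $X_1(n)_\QQ$.
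\end{thm}

The criterion in (a) was proposed by Baker, Huh, Kummer and Lorscheid \cite[\S6]{BHKL}. The existence of a regular model with integral fibers at prime level is a theorem of Conrad, Edixhoven and Stein \cite{CES}, who obtain it by resolving singularities and blowing down. What is new in (b) is its description by a matroid.

Our coordinates are the elliptic sequences of Ward \cite{Wa}, in the form used by Stange \cite{St}. Streng \cite{Str} used them to generate the modular units of $X_1(n)$. The work here consists in extracting such a sequence from the Pl\"ucker relations alone, at boundary points where no cubic curve is given.

Section \ref{prelim} contains the definitions. In Section \ref{tutte} we solve the Pl\"ucker relations that have two terms, and in Section \ref{trop} we classify periodic tropical elliptic sequences. Section \ref{local} identifies the resulting charts with pieces of a regular model of the modular curve. The theorems are proved in Section \ref{compact}.

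\section{Preliminaries on matroids and elliptic sequences}\label{prelim}

Throughout, $n\ge7$ and $G=\ZZ/n\ZZ$. A non-basis of $\cT_n$ is called a \emph{line}.

\subsection{The compactified realization space}\label{laf}
Let $[i,j,k]$ be the Pl\"ucker coordinates, set to zero on lines. Five distinct elements of $G$ give the relation
\begin{equation}\label{pl}
[x,a,b][x,c,d]=[x,a,c][x,b,d]-[x,a,d][x,b,c].
\end{equation}
At most one term is zero, and in that case we call the relation \emph{binomial}. Let $M$ be the lattice of Laurent monomials in the nonzero brackets, up to sign, that have degree zero in each index. Then $\cR_n$ is a closed subscheme of the torus with character lattice $M$. For a divisible group $\mathsf A$, an element of $\Hom(M,\mathsf A)$ is an $\mathsf A$-valued function on the bases, modulo the \emph{rescalings} $r(i)+r(j)+r(k)$.

The \emph{reduced Dressian} $\Dr_n\subset\Hom(M,\RR)$ consists of the functions for which, in every relation \eqref{pl}, the minimum over the nonzero terms is attained at least twice. Recording the minimal terms makes it a fan. A convex subset of a tropical line lies in one ray, so every convex cone contained in $\Dr_n$ lies in one cone of the fan. Let $\mathcal A$ be the toric scheme of this fan over $\ZZ$.

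\begin{definition}
The closed subscheme $\oR_n\subset\mathcal A$ is defined, on the chart of a cone $\sigma$, by the relations \eqref{pl}, each divided by a term that is minimal on $\sigma$.
\end{definition}

\begin{remark}
By \cite{OPS}, this fan is the fan of regular matroid subdivisions, so $\mathcal A$ is Lafforgue's toric scheme. His compactification is the closed subscheme over which the universal family of broken toric varieties lies in the Grassmannian \cite{La}, \cite[\S2]{KT}. We have only required the family to lie on the quadrics \eqref{pl}. His scheme is therefore closed in ours and contains $\cR_n$. We will prove that $\oR_n$ is integral, with generic point in $\cR_n$, so the two coincide.
\end{remark}

\subsection{Elliptic sequences}\label{eds}
Take symbols $W_k$ with $W_{-k}=-W_k$. For a Laurent monomial $\mu=\prod W_k^{a_k}$ and an even function $f$, put $\langle\mu,f\rangle=\sum a_kf(k)$. Call $\mu$ \emph{balanced} if $\sum a_k=\sum k^2a_k=0$, and let $\Gamma_k$ be the group of balanced monomials in $W_1,\dots,W_k$. Let $e_d$ be the indicator function of the multiples of $d$.

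A balanced monomial has a value on a Weierstrass cubic with a smooth point $P$, obtained by substituting the division polynomials $W_k=\psi_k(P)$. The same value is obtained over $\CC$ from Jacobi's odd theta function, $W_k=\theta(kz,\tau)$, and at the point $t$ of the Tate curve $\mathbb G_m/q^\ZZ$ from
\begin{equation}\label{tate}
W_k=t^{k(k-1)/2}\prod_{i\ge0}(1-q^it^k)(1-q^{i+1}t^{-k}).
\end{equation}
These sequences satisfy the Weierstrass relation $\mathcal E(A,B,C,D)$:
\begin{multline*}
W_{A+B}W_{A-B}W_{C+D}W_{C-D}\\
=W_{A+C}W_{A-C}W_{B+D}W_{B-D}-W_{A+D}W_{A-D}W_{B+C}W_{B-C}.
\end{multline*}
We write it as $T_1=T_2-T_3$. We call it \emph{primitive} if $A,B,C,D$ are distinct in $G/\pm$ and one of them generates $G$. By the Frobenius--Stickelberger formula, the brackets of the points $kP$ are, up to rescaling,
\begin{equation}\label{fs}
[i,j,k]=W_{i-j}W_{j-k}W_{k-i}W_{i+j+k}.
\end{equation}
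The universal pair $(E,P)$ over $K$ gives the \emph{generic realization}.

\subsection{The Tate normal form}\label{tnf}
For $P=(0,0)$ on $y^2+(1-\tc)xy-\tb y=x^3-\tb x^2$, the values $\psi_1,\dots,\psi_5$ are $1,-\tb,-\tb^3,\tb^5\tc,\tb^8(\tb-\tc)$. We use the classical coordinates (see \cite{Su})
\[
\xi=\frac{W_1W_3^3}{W_2^3W_4}=\frac\tb\tc,\qquad
\eta=\frac{W_1W_4^2}{W_2^2W_5}=\frac{\tc^2}{\tb-\tc}.
\]
They are the ratios $T_3/T_2$ of $\mathcal E(3,2,1,0)$ and $\mathcal E(4,2,1,0)$. Together with the two ratios $T_1/T_2$ they form a basis of $\Gamma_6$.

Let $U\subset\PP^1_\ZZ\times\PP^1_\ZZ$ be the open set where $\xi\ne0,1,\infty$, $\eta\ne0,\infty$ and the cubic is smooth. It represents pairs $(E,P)$ in which $P$ nowhere has order at most $5$. For $d\ge6$, let $Y_d\subset U$ be the locus where $P$ has exact order $d$ in Drinfeld's sense. It is open in $X_1(d)$, and it is regular and flat over $\ZZ$ by \cite[Theorem 5.1.1]{KM}. On $U$ we have
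\begin{equation}\label{div}
\operatorname{div}\psi_k=\sum_{d\mid k,\ d\ge6}Y_d,
\end{equation}
since both sides are flat over $\ZZ$ and they agree over $\QQ$.

\section{The Tutte group of $\cT_n$}\label{tutte}

In this section we solve the binomial relations. Call a coset $Q=t+dG$ \emph{closed} if $3t\in dG$. Let $1_Q$ be the indicator function of the bases contained in $Q$. Let $\cQ$ be the set of closed cosets of index at least $3$ that contain a basis, with one of $\pm1+3G$ left out when $3\mid n$. The two choices are exchanged by $-1$, so all our statements hold for either of them. In this section we leave out $2+3G$. For an even function $s$ on $G\setminus0$, put
\[
F_s(i,j,k)=s(i-j)+s(j-k)+s(k-i)+s(i+j+k).
\]
The functions $F_s$ and $1_Q$ satisfy the binomial relations, written additively and without signs.

\begin{proposition}\label{solve}
Every solution $F$ of the binomial relations with values in a divisible group equals $F_s+\sum_{Q\in\cQ}c_Q1_Q$ up to rescaling.
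\end{proposition}

Until the end of the proof, $[i,j,k]$ stands for $F(i,j,k)$. The hypothesis says that for each line $\{a,b,c\}$ the difference
\[
g(a;b,c)=[a,b,y]-[a,c,y]
\]
does not depend on $y\notin\{a,b,c\}$. Call $a$ \emph{good} if $g(a;b,c)=0$ for all lines through $a$. Since $g(a;b,c)+g(b;c,a)+g(c;a,b)=0$, all three vanish on a line with two good points.

We use two kinds of moves between bases:
\[
\{a,b,x\}\to\{a,b,-a-x\},\qquad \{a,b,x\}\to\{a,b,x+a-b\}.
\]
The first, a \emph{reflection}, preserves $F$ if $a$ is good. The second, a \emph{shift}, is a composite of two reflections, and the intermediate triple is a basis whenever the two ends are. So it preserves $F$ if $a$ and $b$ are good.

Suppose that $a$ and $b=a+d$ are good, where $d\in\{1,2\}$, and that $c=-a-b\notin\{a,b\}$. Join $x$ to $x+d$ in $G\setminus\{a,b,c\}$, and call the connected components the \emph{arcs} of $(a,b)$. The function $f(x)=[a,b,x]$ is constant on arcs. Only the coset $a+dG$ can contain two arcs, and then one contains $a-d$ and the other $b+d$. For every other line $\{c,x,x'\}$ through $c$,
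\begin{equation}\label{arc}
g(c;x,x')=[c,x,a]-[c,x',a]=f(x)-f(x'),
\end{equation}
and $x'=a+b-x$ lies in $x+dG$. This proves:

\begin{lemma}\label{prop}
The point $c$ is good unless $a+dG$ contains two arcs on which $f$ takes different values. In particular, $c$ is good if $g(c;x,x')=0$ for a line that meets both these arcs, or if $a-d$ and $b+d$ are good.
\end{lemma}

\begin{lemma}\label{good}
After subtracting some $F_s$ and rescaling, all points are good.
\end{lemma}

\begin{proof}
For $3\le k\le n-3$ put $h(k)=[0,2,k]-[0,1,k]$. The line $\{0,k,-k\}$ shows that $h$ is even. For $F_s$ it equals, up to a constant,
\[
s(k+2)+s(k-2)-s(k+1)-s(k-1).
\]
Solving for $s(k-2)$ as $k$ decreases from $\lfloor n/2\rfloor$ to $3$, we may assume that $h$ is constant. The expressions
\begin{align*}
\gamma_1&=[2,-2,3]-[0,2,3]-[0,-2,3]-[1,-1,3]+[0,1,3]+[0,-1,3],\\
\gamma_2&=[1,2,3]+[0,-1,2]-[1,-1,2]-[0,2,3]
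\end{align*}
are invariant under rescaling. For $F_s$ they equal, respectively,
\[
s(1)-2s(2)+2s(4)-s(5),\qquad 2s(1)-s(2)-s(3)-s(5)+s(6).
\]
The even functions given for $0<k<n$ by $e_3(k+n)$ and $k(n-k)$ both have constant $h$. The first has $\gamma_1=\pm3$ if $3\nmid n$. The second has $\gamma_1=0$ and $\gamma_2=-2n$. So we may assume that $\gamma_2=0$, and that $\gamma_1=0$ if $3\nmid n$.

Rescale so that $h$, $g(0;1,-1)$, $g(1;0,-1)$ and all $[0,1,k]$ vanish. Then $0,\pm1$ are good, all $[0,\pm1,k]$ and $[0,\pm2,k]$ vanish, and $[1,2,3]=0$. The values $g(\pm2;\cdot,\cdot)$ vanish, except that $g(\pm2;\mp2,0)=\gamma_1$. If $3\mid n$, then
\[
0=\sum_{x\in3G}g(1;x,-1-x)=\sum_{x\in3G}g(-2;x,2-x)=-\gamma_1,
\]
because both sums equal $\sum_{x\in3G}[1,-2,x]-\sum_{x\in2+3G}[1,-2,x]$. Hence $\pm2$ are good for every $n$.

We have $g(3;-3,0)=[1,3,-3]=[1,2,3]=0$, and so $[-1,-2,-3]=[-1,3,-3]=0$. The situation is now symmetric under $x\mapsto-x$, and we apply Lemma \ref{prop} repeatedly.

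$\bullet$ The points $\pm3$. The arcs of $(1,2)$ contain $0$ and $3$. Thus all $[1,2,x]$ vanish and $\pm3$ are good.

$\bullet$ The points $\pm4$. The pair $(1,3)$ settles this unless $n$ is odd and at least $11$. In that case $2$ and $-6$ lie in the same arc of $(-3,-1)$, so $g(4;-6,2)=0$ by \eqref{arc}. Therefore
\[
g(-5;5,0)=[1,-5,5]=[1,4,5]=[1,4,-6]=[1,4,2]=0.
\]
The line $\{-5,5,0\}$ meets both arcs of $(2,3)$, so $\pm5$ are good. The progression $-1,1,3,5$ now gives $\pm4$.

$\bullet$ The points $\pm5,\pm7,\pm8$. Use in turn the progressions $1,2,3,4$, then $2,3,4,5$, then $1,3,5,7$.

$\bullet$ The points $\pm6$. They have been treated already unless $n=12$ or $n\ge15$. Use the pair $(2,4)$. For $n=12$ each coset has one arc. For $n\ge15$ the line $\{-6,-2,8\}$ meets both arcs and has two good points.

$\bullet$ The points $\pm k$, $k\ge9$. Write $k=a+b$ with $d=b-a\in\{1,2\}$. Then $0<a-d$ and $b+d<k$, so induction applies.
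\end{proof}

\begin{lemma}\label{orbit}
Two bases that generate the same closed coset are connected by moves.
\end{lemma}

\begin{proof}
This argument does not use $n\ge7$. Represent a basis by integers in $[-n/2,n/2]$. We apply moves over $\ZZ$ that decrease the sum of the absolute values and that remain bases modulo $n$. They preserve the greatest common divisor.

If two entries $a,b$ have opposite signs and $0<|a|\le|b|$, we can replace $b$ by $-a-b$ unless $b=-2a$. If one entry is zero, we can first change the sign of another. In the remaining case the entries are, up to sign, $0<i<j<k$. We can replace $k$ by $k-j+i$ unless $i+k=2j$ or $2i+k=n$. In both of these cases $k<i+2j$, and we can replace $j$ by $i+j-k$ unless $2i+j=n$. In this last case $i+k=2j$ and $0<2i-j<i$, and we can replace $i$ by $2i-j$. So the process ends at $\{d,-2d,0\}$ or $\{d,-2d,4d\}$, where $\pm d$ is the greatest common divisor.

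Replace $G$ by the subgroup generated by the basis, so that $d$ is a generator. Shifts take the first triple to $\{0,d,x\}$ for any $x\ne0,\pm d$. They take the second to $\{d,-2d,x\}$ for any further $x\in d+3G$. Thus we can reach a basis containing $1$ or $-1$, and a second reduction ends with $d=\pm1$. The triples $\pm\{1,-2,0\}$ are connected by reflections. If $3\nmid|G|$, shifts connect them to $\pm\{1,-2,4\}$. If $3$ divides $|G|$, the three resulting classes generate the distinct closed cosets $G$ and $\pm1+3G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solve}]
By Lemmas \ref{good} and \ref{orbit}, we may assume that $F$ depends only on the closed coset generated by the basis. It is then a combination of the functions $1_Q$. The cosets outside $\cQ$ are not needed, since modulo rescalings $1_G=0$, $F_{e_2}=4\cdot1_{2G}$ for $2\mid n$, and $F_{e_3}=3(1_{3G}+1_{1+3G}+1_{2+3G})$ for $3\mid n$.
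\end{proof}

Let $\Lambda$ be the quotient of $M$ by the binomial relations. It is the inner Tutte group of Dress and Wenzel \cite{DW} modulo sign. Let $L$ be the image of $\Gamma_{n-1}$ when $W_k$, $W_{-k}$ and $W_{k+n}$ are identified.

\begin{corollary}\label{coord}
The substitution
\[
[i,j,k]=W_{i-j}W_{j-k}W_{k-i}W_{i+j+k}\prod_{Q\in\cQ,\ i,j,k\in Q}z_Q
\]
identifies $\Lambda$ with $L\times\prod_{Q\in\cQ}z_Q^\ZZ$. Every primitive relation is, up to a common factor, one of the relations \eqref{pl}.
\end{corollary}

\begin{proof}
Take \eqref{pl} with $x=2y$, where $6y\ne0$, and with the other arguments $\pm A-y,\dots,\pm D-y$. The signs can be chosen to avoid $x$. This gives $\mathcal E(A,B,C,D)$ provided that no $z_Q$ occurs. A closed coset of index $d$ containing $\{x,\pm A-y,\pm B-y\}$ has $d\mid6y$ and $A\equiv B\equiv3y\pmod d$. So $y=1$ works unless $6\mid n$ and two arguments are $\equiv3\pmod6$. In that case $n\ge18$, at most one argument is even, and $y=-2$ works.

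The substitution is injective by Proposition \ref{solve} for $\QQ/\ZZ$. Fix integer lifts of the elements of $G$. The squares of the four indices in \eqref{fs} add up to $3(i^2+j^2+k^2)$, so elements of $M$ give balanced monomials in the $W_k$. Such a monomial has its class in $L$. Indeed, reducing the indices to $[1,n-1]$ changes $\sum k^2a_k$ by a multiple of $n\gcd(n,2)$, and this can be corrected by powers of $W_{n-1}/W_1$ and $W_{n-2}/W_2$.

The image contains $L$, because $\Gamma_{n-1}$ is generated by ratios of terms of the relations $\mathcal E(k-2,2,1,0)$, $5\le k<n$. Finally, any bracket can be completed to an element of $M$ by powers of $[0,1,k]$, $[0,-1,2]$, $[1,-1,2]$ and $[0,2,3]$, which involve no $z_Q$. Every $Q\in\cQ$ is generated by a basis, so the image contains all $z_Q$ by induction on the index.
\end{proof}

We fix signs by requiring that, at the generic realization, balanced monomials take the values of Section \ref{eds} and $z_Q=1$. This is possible by \eqref{fs}, since $\theta(k/n,\tau)$ only changes sign under $k\mapsto-k$ and $k\mapsto k+n$. The last assertion of Corollary \ref{coord} then holds with the correct signs.

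\section{Tropical realizations of $\cT_n$}\label{trop}

We now find the cones that will serve as charts. An element of $\Hom(L,\RR)$ is an even function $s$ on $G\setminus0$, modulo constants. Call it \emph{tropical} if the minimum is attained at least twice in every primitive relation. This is the four-point condition for $s(A+B)+s(A-B)$ on $G/\pm$. The four-point condition for the quadruples containing one fixed point implies it for all quadruples, so it also holds without primitivity.

Let $\beta_m$ be the $m$-periodic function equal to $k(k-m)/2m$ on $[0,m]$, and put $\beta_{m,a}(k)=\beta_m(ak)$ for $a\in(\ZZ/m\ZZ)^*/\pm1$. Up to a constant, this is the Bernoulli term of the local height on a Tate curve \cite[Chapter VI]{Si}. If $\|A\|$ denotes the distance from $A$ to $m\ZZ$, then
\begin{equation}\label{bern}
\beta_m(A+B)+\beta_m(A-B)=2\beta_m(A)+2\beta_m(B)+\min(\|A\|,\|B\|).
\end{equation}
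On $\ZZ$ we have, modulo constants,
\begin{equation}\label{small}
e_2=4\beta_2,\quad e_3=3\beta_3,\quad e_4=2\beta_4+\tfrac14e_2,\quad e_5=\beta_5+\beta_{5,2}.
\end{equation}

\begin{definition}
The \emph{rays} are the functions $e_d$ with $d\mid n$ and $d\ne1,4,5,n$, of \emph{level} $d$, and the functions $\beta_{m,a}$ with $m\mid n$ and $m\ge4$, of level $m$. A \emph{chain} is a set of rays $e_d$, possibly empty, whose levels are totally ordered by divisibility. The \emph{admissible} sets are:
\begin{itemize}
\item the chains;
\item one $\beta_{m,a}$, with a chain of levels divisible by $m$;
\item $\{e_2,\beta_4\}$ or $\{\beta_5,\beta_{5,2}\}$, with a chain of levels divisible by $4$ or by $5$ respectively.
\end{itemize}
The cone spanned by such a set is also called admissible.
\end{definition}

Subsets of admissible sets are admissible.

\begin{lemma}\label{span}
Every tropical function lies in the linear span of an admissible set.
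\end{lemma}

\begin{proof}
We show, for cyclic $G$ of any order at least $2$, that $s$ is a combination of a constant, one $\beta_{m,a}$ with $m\ge2$, and functions $e_d$ whose indices are multiples of $m$ totally ordered by divisibility. The lemma then follows from \eqref{small}. We use induction on $|G|$, the case $|G|\le3$ being trivial.

For nonzero $a\ne\pm b$ put
\[
\delta(a,b)=s(a+b)+s(a-b)-2s(a)-2s(b),
\]
and add a constant to $s$ so that $\min\delta=0$. By the four-point condition, the minimum of $\delta(a,b),\delta(b,c),\delta(a,c)$ is attained at least twice. Hence ``$a=\pm b$ or $\delta(a,b)>0$'' is an equivalence relation on $G\setminus0$, with at least two classes. We claim that some class has the form $\{\pm h\}$.

Suppose not. Take two classes $I,I'$, with pairs $a,b\in I$ and $a',b'\in I'$ that maximize $\delta$ on these classes. If $a'\notin\{\pm a\pm b\}$, expansion gives
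\begin{multline*}
\delta(a+a',b)+\delta(a-a',b)-2\delta(a,b)\\
=\delta(a+b,a')+\delta(a-b,a')-2\delta(a,a')\ge0 .
\end{multline*}
Maximality forces $\delta(a+a',b)=\delta(a,b)>0$, so $a+a'\in I$. If also $a\notin\{\pm a'\pm b'\}$, then $a+a'\in I'$, which is absurd. The same holds with $a,b$ or $a',b'$ interchanged. So, up to signs and symmetry, $a'=a+b$ and $b'=a-b$. Now all terms of the identity
\[
\delta(2a,b)+\delta(2b,a)+2\delta(a',b')=\delta(a,a')+\delta(a,b')+\delta(b,a')+\delta(b,b')
\]
are defined. Its left side is positive and its right side is zero. This proves the claim.

Thus $s(a+h)+s(a-h)-2s(a)=2s(h)$ for all $a\ne0,\pm h$. If $h$ generates $G$, then $s(kh)$ is quadratic in $k$ for $0<k<|G|$. Being even, $s$ is then a multiple of some $\beta_{|G|,a}$ plus a constant. Otherwise, summing over a nontrivial coset of $H=\langle h\rangle$ gives $s(h)=0$. Then $s$ is constant on $H\setminus0$ and on each nontrivial coset, and we apply the induction hypothesis to $G/H$.
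\end{proof}

Fix an admissible cone $\kappa$. After an automorphism of $G$ we may assume that, if some $\beta_{m,a}$ is among its rays, then so is $\beta_m$. Call $\kappa$ \emph{long} if this happens with $m\ge6$. Put $k_0=m$ in that case and $k_0=6$ otherwise. For $5\le k\le n$, let $d$ be the largest level of $\kappa$ that properly divides $k$, or $d=1$ if there is none. Put $\mathcal E_k=\mathcal E(k-B,B,1,0)$, where
\[
B=\begin{cases}
d-1&\text{if }d\ge3,\\
\lfloor(k-1)/2\rfloor&\text{if $d\le2$ and $\kappa$ is not long},\\
2&\text{if $d=1$, $\kappa$ is long and }k\le m+1,\\
m&\text{if $d=1$, $\kappa$ is long and }k\ge m+2.
\end{cases}
\]
The symbol $W_k$ occurs once in $\mathcal E_k$, in the term $T_1$, and all other indices are smaller in absolute value. The relations $\mathcal E_5,\mathcal E_6$ are those of Section \ref{tnf}.

The \emph{excess} of a ray at a term is its value there minus its minimum on the three terms. In $\mathcal E_5$ and $\mathcal E_6$, the rays that can occur in $\kappa$ have positive excess exactly as follows:
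\begin{equation}\label{table}
\begin{array}{c|ccc}
&T_1&T_2&T_3\\\hline
\mathcal E_5&\beta_m\ (m\ge5)&e_2&e_3\\
\mathcal E_6&e_6,\ \beta_m\ (m\ge6)&\beta_{5,2}&\beta_4
\end{array}
\end{equation}

\begin{lemma}\label{excess}
Let $k_0<k\le n$, and regard the rays of $\kappa$ as functions on $\ZZ$. In $\mathcal E_k$ they have excess $0$ at $T_1$, except for $e_k$, which has excess $1$. If $k$ is a level or $k=n$, the rays other than $e_k$ have excess $0$ at all three terms.
\end{lemma}

\begin{proof}
If the level of a ray divides $d$, then three of the four arguments agree up to sign modulo this level, and the three terms have equal values. A ray $e_{d'}$ with $d'>d$ and $d'\ne k$ vanishes on $T_1$, because $d'$ divides neither $k$ nor $k-2B$. It vanishes on all terms if $d'>k$. The statement for $e_k$ is clear.

There remain the rays $\beta_{m,a}$ with $m\nmid k$. Put $A=k-B$. By \eqref{bern}, $T_1$ is minimal as soon as $\min(\|aA\|,\|aB\|)\le\|a\|$. For $\beta_{5,2}$ this is automatic. For $\beta_4$ and $\beta_5$ it holds because $A\not\equiv\pm B\pmod m$. For $m\ge6$ it holds by the choice of $B$.
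\end{proof}

\begin{proposition}\label{cones}
The rays of an admissible set are linearly independent. Every convex cone of tropical functions lies in an admissible cone.
\end{proposition}

\begin{proof}
For each ray of $\kappa$ there is a relation in which no other ray of $\kappa$ has a positive excess, while this one does. This follows from \eqref{table} and Lemma \ref{excess}, except for the ray $e_m$ of a long cone, for which $\mathcal E_{m+1}$ works. So the rays are independent, and a tropical combination of them has nonnegative coefficients. A convex set covered by finitely many linear subspaces lies in one of them, and Lemma \ref{span} finishes the proof.
\end{proof}

For $d\ge3$ define a linear function $\ell_d$ on $\kappa$. It is $0$ on the rays of level other than $d$, and
\[
\ell_d(\beta_{d,a})=1,\qquad \ell_3(e_3)=3,\qquad \ell_d(e_d)=2\quad(d>3).
\]
Let $\tilde\kappa$ be the cone of all $F_s+\sum_{Q\in\cQ}c_Q1_Q$ with $s\in\kappa$, where $c_Q\ge-\ell_d(s)$ if the index $d$ of $Q$ is a level of $\kappa$, and $c_Q=0$ otherwise.

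\begin{proposition}\label{tilde}
The cone $\tilde\kappa$ is contained in $\Dr_n$. In particular, the elements of $\kappa$ are tropical.
\end{proposition}

\begin{proof}
Fix an integer $x$ and put $A=a+x/2$, $B=b+x/2$. We must check the four-point condition for $(a,b)\mapsto F(x,a,b)$, where $A$ is taken up to sign. For a subset $X$, let $\delta_X(a,b)$ be $1$ if $a,b\in X$ and $0$ otherwise. We work modulo functions $r(a)+r(b)$, so that $X$ and its complement give the same function. A nonnegative combination of the $\delta_X$ satisfies the four-point condition if the sets $X$ are compatible, that is, if they are cut out by edges of one tree.

The function $F_s$ restricts to $s(A+B)+s(A-B)$. For $s=e_d$ this is a sum of $\delta_X$ over the classes $X=\pm A\bmod d$, with coefficient $2$ if $d\mid2A$ and $1$ otherwise. For $s=\beta_{m,a'}$ it is, by \eqref{bern}, the sum of $\delta_X$ over the distinct sets $X=\{\|a'A\|\ge j\}$. For an admissible set all these are compatible. For the third type, note that there are at most three classes modulo $4$ or $5$.

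The function $1_Q$ restricts to $\delta_Q$ if $x\in Q$, and to zero otherwise. In the first case $Q$ is a class modulo its index $d$ with $d\mid2A$, and for $m=d$ the function $\|a'A\|$ is extremal on it. So $\delta_Q$ occurs in each ray $\rho$ of level $d$ with coefficient at least $\ell_d(\rho)$. For $e_3$ we count its complement as well. Distinct cosets through $x$ have distinct indices, so all coefficients remain nonnegative.
\end{proof}

\section{Local equations of the modular curve}\label{local}

Let $Z_\kappa\subset\Spec\ZZ[\kappa^\vee\cap L]$ be defined by the primitive relations, each divided by a term minimal on $\kappa$. The generic realization is a point of $Z_\kappa$ with residue field $K=\QQ(\xi,\eta)$, and $(\xi,\eta)$ is a morphism to $\PP^1\times\PP^1$.

\begin{proposition}\label{regular}
Let $y\in Z_\kappa$ lie in the closed torus orbit. The generic realization identifies $\cO_{Z_\kappa,y}$ with a regular subring of $K$. If $(\xi,\eta)(y)\in U$, this is the local ring of $Y_n$ at that point. Otherwise the residue field of $y$ is algebraic over its prime field.
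\end{proposition}

\begin{proof}
We first embed $Z_\kappa$ in a divisor on a smooth surface over $\ZZ$, and then compute the equation of this divisor.

Let $\Gamma_k^+\subset\Gamma_k$ consist of the monomials that are nonnegative on $\kappa$. Let $S_k\subset\Spec\ZZ[\Gamma_k^+]$ be defined by $\mathcal E_5,\dots,\mathcal E_k$, divided by minimal terms. Suppose that $\kappa$ is not long. It has at most one ray in each row of \eqref{table}, so $S_6$ is open in $\PP^1\times\PP^1$. The six lines $\xi=1,\infty,0$ and $\eta=1,\infty,0$ correspond to the six entries of the table, and those whose ray is not in $\kappa$ are removed.

Suppose that $\kappa$ is long. Let $u$ and $w_k$ be the balanced monomials in $W_1,W_2,W_3,W_k$ whose values on the Tate normal form are $-\tb$ and $\psi_k/u^{k(k-1)/2}$. Then $w_1=w_2=w_3=1$. The monoid $\Gamma_m^+$ is generated by $u$, $w_4^{\pm1},\dots,w_{m-1}^{\pm1}$, $w_m$, and also $w_m^{-1}$ if $e_m$ is not a ray of $\kappa$. The equations are
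\begin{equation}\label{somos}
u\,w_kw_{k-4}=w_{k-1}w_{k-3}-w_{k-2}^2\qquad(5\le k\le m).
\end{equation}
On $u=0$, which contains $y$, they say that $w_4=\dots=w_{m-1}=1$, and their Jacobian with respect to these variables is invertible.

If $m=n$, then $Z_\kappa$ is closed in the scheme given by \eqref{somos} with $w_n=0$. Along the section $u=0$ this is a smooth curve over $\ZZ$. The Tate curve \eqref{tate} with $q=t^n$ shows that the generic realization specializes to this section, and the proposition follows. We exclude this case from now on. If $m<n$, then $S_m$ is smooth along $u=0$, with \'etale coordinates $u,w_m$.

Return to an arbitrary $\kappa$. For $k_0<k\le n$, let $\mu_k$ be the quotient of the term $T_1$ of $\mathcal E_k$ by one of $T_2,T_3$ that is minimal on $\kappa$. Let $k<n$. By Lemma \ref{excess}, $\Gamma_k^+=\Gamma_{k-1}^+\times\mu_k^{\mathbb N}$ if $e_k$ is a ray of $\kappa$, and $\Gamma_k^+=\Gamma_{k-1}^+\times\mu_k^{\ZZ}$ otherwise. The relation $\mathcal E_k$ expresses $\mu_k$ as a regular function on $S_{k-1}$. Hence $S=S_{n-1}$ is open in $S_{k_0}$. Likewise $\mathcal E_n$ expresses $\mu_n$ as a regular function on $S$. It vanishes on $Z_\kappa$, since $T_2$ and $T_3$ have the same class and the same value at the generic realization.

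Thus $Z_\kappa$ is closed in the divisor $V=\{\mu_n=0\}$ of $S$, and $S$ is smooth of relative dimension $2$ at $y$. It suffices to show that $V$ is regular at $y$ and that the generic realization specializes to $y$. For then $\cO_{V,y}$ is a domain with fraction field $K$, and so it equals $\cO_{Z_\kappa,y}$.

\smallskip
$\bullet$ Case $(\xi,\eta)(y)\in U$. Let $f_d$ be a local equation of $Y_d$. By \eqref{div}, a balanced monomial $\mu$ is a unit times $\prod f_d^{\langle\mu,e_d\rangle}$. We claim that
\begin{equation}\label{claim}
f_d(y)=0\text{ and }d<n\quad\Longrightarrow\quad e_d\in\kappa .
\end{equation}
For $d\le k_0$ this follows from the description of $S_{k_0}$. Suppose that $d>k_0$ is the smallest counterexample. Then $\mu_d$ is invertible on $S$ and pairs to zero with $\kappa$. So its only factor vanishing at $y$ is $f_d$, with exponent $1$, a contradiction. As $\mu_n$ also pairs to zero with $\kappa$, it is a unit times $f_n$. Hence $V=Y_n$ near $y$.

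\smallskip
$\bullet$ Case $(\xi,\eta)(y)\notin U$. If all rays of $\kappa$ are of the form $e_d$ with $d\ge6$, then the Tate normal form at $y$ is singular, and we put $m=1$. Otherwise let $m$ be the smallest level of $\kappa$. Substitute $q=t^mw$ in \eqref{tate}. For $m\mid d$ let $f_d=\Phi_{d/m}(w)$ be the cyclotomic polynomial. The product formula shows that a balanced monomial $\mu$ takes the value
\begin{equation}\label{factor}
\big(\text{a unit of }\ZZ[w^{\pm1}][[t]]\big)\cdot t^{\langle\mu,\beta_m\rangle}\prod_{m\mid d}f_d^{\langle\mu,e_d\rangle}.
\end{equation}
With $v=w+w^{-1}$, the leading terms give the following values at $t=0$:
\[
\begin{array}{l|ll}
m=1&\tb=-(v+1)^3/(v+2)^4&\tc=-v/(v+2)^2\\
m=2&\xi=\infty&\eta=v+2\\
m=3&\xi=0&\eta=-w\\
m=4&\eta=0&\xi=1/(1-w)\\
m=5&\xi=1&\eta=1/(1-w)\\
m\ge6&u=0&w_m=1-w
\end{array}
\]

The point $y$ is the image of a point $y'$ with $t=0$ and $w\ne0,\infty$. For $2\le m\le5$ this follows from the description of $S_6$. For $m\ge6$ it holds because the unit $T_1/T_3$ of $\mathcal E_{m+1}$ restricts to $w_m-1$ on $u=0$. For $m=1$, a singular cubic is either nodal, with $P=w^{\pm1}\in\mathbb G_m$, or cuspidal. In the cuspidal case one may take $W_k=k$, which gives the values at $w=1$. So the Tate curve defines a morphism to $S$ from the localization of $\Spec\ZZ[w^{\pm1}][[t]]$ at $y'$.

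The implication \eqref{claim} holds at $y'$. For $d\le k_0$ it is read from the table. Indeed, $e_1$ is constant. The vanishing of $f_4$ or $f_5$ forces $(\xi,\eta)=(\infty,0)$ or $(1,\infty)$ respectively, and then \eqref{small} applies. In the other cases $e_d$ is a ray of $\kappa$. For $d>k_0$ we argue as before, using \eqref{factor}. Therefore $\mu_n$ pulls back to a unit times $\Phi_{n/m}(w)$.

Let $\zeta$ be a primitive root of unity of order $n/m$. Since $\ZZ[\zeta]$ is regular, $\Phi_{n/m}(w)$ is not in the square of the maximal ideal of $y'$. Hence $\mu_n\notin\mathfrak m_y^2$, and $V$ is regular at $y$. The point $y'$ lies on $w=\zeta$, so the residue field of $y$ is algebraic over its prime field. Over $\ZZ[\zeta]((t))$ the point $t$ has order exactly $n$ and $j$ is transcendental. So the generic realization specializes to $y$.
\end{proof}

\section{The compactification}\label{compact}

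It remains to eliminate the coordinates $z_Q$, which occur only for composite $n$, and to compare the two models.

\begin{proposition}\label{elim}
Every local ring of $\oR_n$ is one of the rings $\cO_{Z_\kappa,y}$ of Proposition \ref{regular}, compatibly with the generic realization.
\end{proposition}

\begin{proof}
Let $z\in\oR_n$ lie in the orbit of a cone $\sigma$, and let $\cO$ be its local ring. By the binomial relations, the elements of $\sigma^\vee\cap\Lambda$ have values in $\cO$. By Corollary \ref{coord}, the image of $\sigma$ in $\Hom(L,\RR)$ consists of tropical functions. Let $\kappa$ be a minimal admissible cone containing it (Proposition \ref{cones}), and relabel $G$ as in Section \ref{trop}. We obtain a morphism $\Spec\cO\to Z_\kappa$, which sends $z$ to a point $y$ of the closed orbit.

Let $Q\in\cQ$ have index $d$, so that $3\le d\le n/3$. Let $D$ be the largest level that properly divides $d$. If there is none, let $D=2$, except that $D=3$ if $3$ is a level and $d>3$. We claim that in $\mathcal E(d,0,D,1)$ each ray $\rho$ of $\kappa$ has excess $\ell_d(\rho)$ at $T_1=W_d^2W_{D+1}W_{D-1}$. If the level of $\rho$ properly divides $d$, three arguments are congruent modulo this level and the terms have equal values. Any other ray $e_{d'}$ with $d'\ne d$ vanishes on $T_1$. The ray $e_d$ has value $\ell_d(e_d)$ on $T_1$ and vanishes on $T_2,T_3$. For any other ray $\beta_{m,a}$ we have $D=2$, and \eqref{bern} gives excess $1$ if $m=d$ and $0$ otherwise.

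Choose $t\in Q$ with $3t\ne0$. Take \eqref{pl} with $x=-2t$ and the arguments $t\pm d$, $t$, $t\pm D$, $t\pm1$, with signs that avoid $x$. The index of a closed coset containing $\{x,t+A,t+B\}$ divides $A+B$ and $A-B$. So this relation is $\mathcal E(d,0,D,1)$ with an extra factor $z_Q$ in $T_1$, and otherwise only extra factors $z_{Q'}$ of smaller index. By Proposition \ref{tilde}, one of its last two terms is minimal on $\tilde\kappa$. Dividing by that term gives
\begin{equation}\label{zq}
z_Q\lambda_Q\,\mu'=\pm(1-\mu'').
\end{equation}
Here $\lambda_Q\in L$ equals $\ell_d$ as a function on $\kappa$, the factor $\mu'$ is a monomial in the $z_{Q'}$ of smaller index, and $\mu''$ involves only these and $L$.

The monoid $N=\tilde\kappa^\vee\cap\Lambda$ is the product of $\kappa^\vee\cap L$ and one factor for each $Q$. This factor is $(z_Q\lambda_Q)^{\mathbb N}$ if the index of $Q$ is a level, and $(z_Q\lambda_Q)^\ZZ$ otherwise. Let $\pi:N\to\kappa^\vee\cap L$ set all $z_Q$ equal to $1$. It sends non-units to non-units. Both monomials in \eqref{zq} lie in $N$, hence so does $\mu'$. As $\pi(\mu')=1$, it is a unit of $N$.

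We claim that every $\mu\in N$ is nonnegative on $\sigma$ and has the same value in $\cO$ as $\pi(\mu)$. We check this on the factors by induction on the index of $Q$. By induction the claim holds for $\mu'^{\pm1}$ and $\mu''$. So the term by which we divided is minimal on $\sigma$, the monomial $z_Q\lambda_Q$ is nonnegative on $\sigma$, and \eqref{zq} holds in $\cO$. The primitive relation $\lambda_Q=\pm(1-\pi(\mu''))$ holds there too. Hence $z_Q\lambda_Q$ and $\lambda_Q$ have the same value. If the index of $Q$ is not a level, this value is a unit, so $z_Q\lambda_Q$ vanishes on $\sigma$. The claim follows.

Since $\tilde\kappa$ lies in a cone of $\Dr_n$, the map $\pi$ defines a morphism $\Spec\cO_{Z_\kappa,y}\to\mathcal A$. It factors through $\oR_n$, because $\cO_{Z_\kappa,y}\subset K$ and the generic realization lies in $\oR_n$. By the claim, it gives an inverse to $\Spec\cO\to\Spec\cO_{Z_\kappa,y}$.
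\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{regular} and \ref{elim}, the scheme $\oR_n$ is regular and integral, and its generic point is the generic realization. In particular it is flat over $\ZZ$, with function field $K$. For a discrete valuation of $K$, the valuations of the brackets form a point of $\Dr_n$. So the valuation has a center on $\oR_n$, and $\oR_n$ is proper.

Take a point of $Y_n$ and a valuation ring of $K$ dominating its local ring. The open set $Y_n$ is stable under the automorphisms of $G$. So, for any labeling, $(\xi,\eta)$ maps the center of this valuation on $\oR_n$ into $U$. By Proposition \ref{regular} the two local rings agree. Thus $Y_n$ is open in $\oR_n$. By the same proposition, it contains the generic point of every component of a closed fiber.

Let $\Sigma\subset X_1(n)\times\oR_n$ be the closure of the diagonal of $Y_n$. A curve in a fiber of $\Sigma\to X_1(n)$ would map onto a component of a closed fiber of $\oR_n$. This is impossible, because $\Sigma$ is the diagonal over $Y_n\subset\oR_n$. So $\Sigma\to X_1(n)$ is finite and birational, hence an isomorphism by normality. This defines $\phi$.

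The curves contracted by $\phi$ are the components of closed fibers that do not meet $Y_n$. These are the components of order at most $5$. On their complement $\phi$ is quasi-finite, hence an open immersion by Zariski's main theorem.

Finally, let $n'$ be the prime-to-$p$ part of $n$. Every component in characteristic $p$ has order divisible by $n'$. The order $n'$ occurs, since in characteristic $p$ a point of order $n'$ has exact order $n$ in Drinfeld's sense. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(a) If $n$ is prime, then $\cQ$ is empty. By Propositions \ref{cones} and \ref{tilde}, $\Dr_n$ is the union of the rays spanned by the $\beta_{n,a}$. They are distinct, since the maximum of $\beta_{n,a}$ on $G\setminus0$ is attained exactly at $\pm a^{-1}$.

If $n$ has a divisor $m$ with $4\le m<n$, there is an admissible cone of dimension $2$. The only other composite number is $n=9$. There $\cQ$ has one element, and the cone $\tilde\kappa$ attached to the ray $e_3$ has dimension $2$.

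(b) The fibers away from $p=n$ are smooth and geometrically connected. The fiber of $X_1(p)$ at $p$ has two components, of orders $1$ and $p$. The second is the Igusa curve, which is geometrically irreducible \cite[Chapters 12--13]{KM}. By Theorem \ref{main}, the fiber of $\oR_p$ is geometrically irreducible. The regular scheme $\oR_p$ has a section, namely $u=0$ in \eqref{somos}, so this fiber has a smooth point. Being a Cartier divisor, it is then geometrically reduced. A regular model with irreducible fibers has no curve to blow down, and the genus is positive for $p\ge11$. So the model is minimal.
\end{proof}

\begin{remark}
By \eqref{fs} and \eqref{factor}, a cusp whose N\'eron polygon has $m$ sides corresponds, in characteristic prime to $n$, to the subdivision of the matroid polytope induced by $F_s$ with $s=\beta_{m,a}$. It lies in $\cR_n$ exactly when $m=1$. Restricting Theorem \ref{main} to the torus over $\ZZ[1/n]$ therefore gives back the descriptions of $\cR_n$ in \cite{BR} and \cite{Ba}.
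\end{remark}

\end{document}
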